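# Nonconvex IRLS converges globally from O(k log(N/k)) measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iteratively reweighted least squares (IRLS) with $\ell_p$ weights, $p<1$, is a standard method for sparse recovery. In compressed sensing, its convergence to the sparse solution has been proved only from a warm start. We prove that, with a simple smoothing schedule, IRLS recovers every $k$-sparse vector in $\mathbb R^N$ from $M=O(k\log(eN/k))$ Gaussian measurements, for every $p\in[0,1]$. It needs neither a warm start nor knowledge of $k$, and it is stable under noise. The error bound halves every $O_p(\log\log(16N/M))$ iterations if $p<1$, and every $O(\log(eN/M))$ iterations if $p=1$. We also show that nonconvexity helps: for signals with a wide range of magnitudes, the same algorithm succeeds from asymptotically fewer measurements than $\ell_1$ minimization needs. All results apply to robust regression.

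## 1. The problem and previous work

Let $V\subset\mathbb R^N$ be a subspace of codimension $M$, and let $P$ be the orthogonal projector onto $V^\perp$. Given a translate $\mathcal A$ of $V$, we seek a $k$-sparse vector $x^*$ in or near $\mathcal A$. This covers two problems.

* **Compressed sensing:** $\mathcal A=\{x:\Phi x=y\}$ with $\Phi\in\mathbb R^{M\times N}$.
* **Robust regression:** $\mathcal A=\{Ab-y:b\in\mathbb R^n\}$ with $A\in\mathbb R^{m\times n}$. Here $N=m$, $M=m-n$, and $k$ is the number of outliers.

If $\Phi$ or $A$ has i.i.d. standard Gaussian entries, then $V$ is a uniformly random subspace. We write $\|\cdot\|$ for the Euclidean or operator norm.

IRLS with exponent $p\in[0,1]$ starts from $D^0=(1,\dots,1)$ and iterates

$$
x^t=\arg\min_{x\in\mathcal A}\sum_i \frac{x_i^2}{D_i^t},\qquad
D_i^{t+1}=\max\{1,\;|x_i^t|/\varepsilon_t\}^{2-p}. \tag{1}
$$

Up to a common factor, the weights are $\max\{|x_i^t|,\varepsilon_t\}^{p-2}$. This is Algorithm 1 of Peng, Kümmerle and Vidal [1].

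**The case $p<1$.** The method goes back to Gorodnitsky and Rao [2]. Chartrand and Yin [3] observed that it outperforms $\ell_1$ minimization when the smoothing is decreased gradually. Daubechies, DeVore, Fornasier and Güntürk [4] proved superlinear convergence near $x^*$, and [1] enlarged the neighborhood. Both require an initial error below the smallest nonzero entry of $x^*$, so the support must already have been identified. The paper [1] asks for a global rate, under the stable range space property or another assumption.

Global results are known in other regimes. For regression with a tall Gaussian matrix and a constant fraction of outliers, Peng, Kümmerle and Vidal [5] proved global linear convergence of a graduated variant; see also [6]. Kaushik, Romberg and Muthukumar [7] analyze reweighting asymptotically, with fresh measurements at each iteration. Lerman, Li, Maunu and Zhang [8] treat subspace recovery. I know of no global guarantee for nonconvex IRLS at $M\asymp k\log(N/k)\ll N$.

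**The case $p=1$.** Global linear convergence holds under the null space property [9, 1]; see [10] for a recent account and the matrix case. For Gaussian measurements, the bound of [9] is $O(N\sqrt{(\log N)/M}\,\log(1/\zeta))$ iterations for accuracy $\zeta$. In [1] it is conjectured that another smoothing rule improves their factor $N$ to $\sqrt N\log N$.

## 2. Results

Fix $\theta\in(0,1]$; for random subspaces we take $\theta=M/N$. Let $L=L_p(\theta)$ be the least integer $L\ge1$ with

$$
\sum_{a=0}^{L-2}(2-p)^a\ \ge\ \log_2(1/\theta). \tag{2}
$$

Then $L_p\le L_1=1+\lceil\log_2(1/\theta)\rceil$, and $L_p=O_p(\log\log(16/\theta))$ for $p<1$. For example, $L_0\le5$ whenever $\theta\ge2^{-15}$.

Our schedule halves the smoothing parameter every $L$ steps:

$$
\varepsilon_t=\sqrt\theta\,\|x^0\|\,2^{-\lfloor t/L\rfloor}. \tag{3}
$$

If $x^0=0$ we return $0$, and we exclude this trivial case below.

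**Theorem 1 (global convergence).** There are absolute constants $C,c>0$ with the following property. Let $V$ be uniformly random of codimension $M\ge Ck\log(eN/k)$. With probability at least $1-e^{-cM}$, simultaneously for all $p\in[0,1]$ and all $k$-sparse $x^*$, the iteration (1), (3) on $\mathcal A=x^*+V$ satisfies

$$
\|x^t-x^*\|\le 27\sqrt k\;2^{-\lfloor t/L\rfloor}\,\|x^*\|\qquad\text{for all }t\ge0 .
$$

So $O(L\log(2k/\zeta))$ iterations give relative error $\zeta$. For $p=1$, this replaces the polynomial dimension factor of [1, 9] by logarithms.

The order $k\log(eN/k)$ is necessary for stable recovery by any method [11, Chapters 10–11]. In regression, the hypothesis is $m-n\ge Ck\log(em/k)$, which is the sample condition of [1, Proposition 3] up to a constant. The starting point $x^0=Px^*$ is not a warm start: when $M\ll N$, it is barely closer to $x^*$ than the origin is.

Theorem 1 follows from a deterministic statement. For a matrix $H$ with singular values $s_1\ge s_2\ge\cdots$, put

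$$
\|H\|_{(L)}=(s_1^2+\dots+s_L^2)^{1/2}.
$$

Also put

$$
\Delta=P/\theta-I,\qquad \mu_j=2^{-j}\|x^0\|/\sqrt\theta,\qquad I_j=\{jL,\dots,(j+1)L-1\}.
$$

We call $I_j$ the $j$-th *epoch*. Under (3), $\varepsilon_t=\theta\mu_j$ for $t\in I_j$.

**Theorem 2 (deterministic and stable version).** Let $p\in[0,1]$, and suppose that the principal submatrices of $\Delta$ satisfy

$$
\|\Delta_{UU}\|_{(L)}\le\delta:=1/500\qquad\text{whenever }|U|\le4k. \tag{4}
$$

Let $x^*$ be any $k$-sparse vector, and let $\omega=\operatorname{dist}(x^*,\mathcal A)/\sqrt\theta$. For every $j$ with $\sqrt k\,\mu_j\ge500\,\omega$, the iteration (1), (3) satisfies

$$
\|x^t-x^*\|\le26\sqrt k\,\mu_j\qquad(t\in I_j).
$$

If $\omega>0$, the error in the last such epoch is $O(\omega)$. The proof uses only $\theta\mu_j/2\le\varepsilon_t\le\theta\mu_j$ on $I_j$, so it also covers the geometric schedule $\varepsilon_t=\varepsilon_02^{-t/L}$.

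Condition (4) holds in two further settings.

* If $\Phi$ has orthonormal rows, it suffices that $\Phi/\sqrt\theta$ have restricted isometry constant $\delta_{4k}\le1/(500\sqrt L)$. This covers randomly subsampled Hadamard transforms with $M\ge k\,\mathrm{polylog}\,N$ [11, Chapter 12].
* In regression one may take $\theta=L=1$. Then (4) says that no $4k$ coordinates carry more than $1/500$ of the squared norm of any vector $Ab$.

The next result shows that $p<1$ can succeed where $\ell_1$ minimization fails. Let

$$
k_*=\max_{a>0}\#\{i:a<|x_i^*|\le2a\}.
$$

**Theorem 3 (beyond the $\ell_1$ threshold).** There is an absolute constant $C$ with the following property. Fix $p<1$ and a nonzero $k$-sparse vector $x^*$. Let $V$ be uniformly random of codimension

$$
M\ge\frac{C}{1-p}\,\big(kL+k_*\log N\big).
$$

With probability at least $1-1/N$, the iteration (1), (3) on $x^*+V$ satisfies, for all $t$,

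$$
\|x^t-x^*\|\le C\sqrt{k_*/(1-p)}\;2^{-\lfloor t/L\rfloor}\|x^*\|.
$$

For example, take $k=\lceil\sqrt N\rceil$ and nonzero magnitudes $N^{-i/k}$, $1\le i\le k$. Then $k_*=O(k/\log N)$, so IRLS succeeds with $M=O_p(k\log\log N)$. The phase transition of $\ell_1$ minimization does not depend on the magnitudes and lies at $(2+o(1))k\log(N/k)\sim k\log N$ [12]. At our $M$, it therefore fails with probability tending to one.

Finally, consider the adaptive rule used in [1]:

$$
\varepsilon_t=\min\{\varepsilon_{t-1},\ \sigma_k(x^t)/N\},\qquad\varepsilon_{-1}=\infty. \tag{5}
$$

Here $\sigma_k(x)$ is the $\ell_1$ distance from $x$ to the $k$-sparse vectors, and the iteration stops if $\varepsilon_t=0$. The $(k,\eta)$-stable range space property says that $\|d_U\|_1\le\eta\|d_{U^c}\|_1$ for all $d\in V$ and $|U|\le k$.

**Proposition 4 (the rule of [1]).**

(a) For every $p<1$ and $\eta>0$, there is a regression instance with two outliers and the $(2,\eta)$-stable range space property on which (1), (5) does not converge to $x^*$.

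(b) Suppose that $\|d\|_1\ge\frac12\sqrt N\|d\|$ and $\|d_U\|\le\|d\|/33$ for all $d\in V$ and $|U|\le k$. Let $x^*\in\mathcal A$ be $k$-sparse. For every $p\in[0,1]$ and arbitrary positive initial weights, (1), (5) satisfies $\|x^{t+1}-x^*\|\le\frac12\|x^t-x^*\|$.

Thus, for the unmodified rule, the answer to the question of [1] is negative under the stable range space property alone and positive under the hypothesis of (b).

**Idea of the main proof.** We do not use descent of an objective. We rewrite IRLS as $N$ scalar recursions coupled through an interference vector. Large coordinates of $x^*$ are captured within $L$ steps. The difficulty is that wrong coordinates can also be captured, and for $p<1$ they may persist after the interference has dropped. We bound their number by splitting the interference into two parts: one is square-summable over all epochs, and the other is too weak to sustain many wrong coordinates.

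## 3. Reduction to scalar recursions

Put $q=1-p$ and $\lambda_t=\varepsilon_t/\theta$, so that $\mu_j/2\le\lambda_t\le\mu_j$ on $I_j$. Fix a set $S\supseteq\operatorname{supp}x^*$ of size $k$. Products and quotients of vectors are entrywise.

Since $x^0$ is the point of least norm in $\mathcal A$, we have $Px=x^0$ for all $x\in\mathcal A$. Let

$$
\xi=(x^0-Px^*)/\theta .
$$

Then $P\xi=\xi$ and $\|\xi\|=\omega/\sqrt\theta$. Define

$$
u^t=x^t/D^t,\qquad z^t=x^t-u^t,\qquad e^t=x^*-z^t,
$$

$$
n^t=\Delta e^t+\xi,\qquad \gamma^t=\theta(D^t-1).
$$

Call coordinate $i$ *active* at time $t$ if $D_i^t>1$. The vector $z^t$ is supported on the active coordinates. We call $n^t$ the *interference*.

**Lemma 5.** For any weights $D^t\ge1$,

$$
x^t=\frac{\theta D^t}{1+\gamma^t}(x^*+n^t),\qquad
e^t=\frac{x^*-\gamma^tn^t}{1+\gamma^t},\qquad
\|x^t-x^*\|\le\|e^t\|+\omega .
$$

*Proof.* Drop the index $t$. Optimality in (1) gives $u\in V^\perp$. Hence

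$$
u=P(x-z)=Pe+\theta\xi=\theta(e+n)=\theta(x^*+n)-\gamma u,
$$

where the last step uses $\theta z=\gamma u$. So $u=\theta(x^*+n)/(1+\gamma)$, which gives both identities. Finally, $x-x^*=u-e=-(I-P)e+\theta\xi$. ∎

By Lemma 5, each coordinate follows the recursion

$$
r_t=f(D_t)\frac{|h_t|}{\lambda_t},\qquad D_{t+1}=\max\{1,r_t\}^{1+q},\qquad f(D)=\frac{D}{1-\theta+\theta D}, \tag{6}
$$

where $D_t=D_i^t$, $h_t=x_i^*+n_i^t$ and $r_t=|x_i^t|/\varepsilon_t$. For $D\ge1$,

$$
\tfrac12\min\{D,1/\theta\}\le f(D)\le\min\{D,1/\theta\}.
$$

**Lemma 6.** The recursion (6) has the following properties, where $t\ge L$ in (b) and (c).

(a) *Entry.* If $D_t=1$ and $|h_t|\le\lambda_t$, then $D_{t+1}=1$.

(b) *Capture.* If $|h_s|\ge4\lambda_s$ for all $t-L\le s<t$, then $D_t\ge\big(|h_{t-1}|/(2\theta\lambda_{t-1})\big)^{1+q}$.

(c) *Exit.* If $|h_s|\le\theta^q\lambda_s/2$ for all $t-L\le s<t$, then $D_t=1$.

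*Proof.* Part (a) follows from $f(1)=1$.

Let $\Lambda=\log_2(1/\theta)$. By (2), any numbers $a_{t-L},\dots,a_{t-1}\in[0,\Lambda]$ that satisfy

$$
a_{s+1}\ge\min\{\Lambda,\ 1+(1+q)a_s\} \tag{7}
$$

must have $a_{t-1}=\Lambda$.

For (b), take $a_s=\min\{\Lambda,\log_2D_s\}$. Then $r_s\ge4f(D_s)\ge2^{1+a_s}$, which gives (7). Hence $D_{t-1}\ge1/\theta$ and $f(D_{t-1})\ge1/(2\theta)$. The claim follows from (6).

For (c), take $a_s=\Lambda-\log_2\max\{1,r_s\}$. This lies in $[0,\Lambda]$ because $r_s\le1/\theta$. For $t-L\le s\le t-2$ we have $r_{s+1}\le D_{s+1}\theta^q/2$, so

$$
\log_2r_{s+1}\le(1+q)(\Lambda-a_s)-q\Lambda-1=\Lambda-1-(1+q)a_s .
$$

This gives (7). Hence $r_{t-1}\le1$ and $D_t=1$. ∎

Define $\varphi(a)=a$ for $0\le a\le16$, and $\varphi(a)=8(8\theta/a)^q$ for $a>16$.

**Lemma 7.** If $t\in I_j$ with $j\ge1$, then for every $i$,

$$
\frac{|x_i^*|}{1+\gamma_i^t}\le\mu_j\,\varphi\!\left(\frac{|x_i^*|}{\mu_j}\right)+2\max_{t-L\le s<t}|n_i^s| .
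$$

*Proof.* The left side is at most $|x_i^*|$. So we may assume that $|x_i^*|>16\mu_j$ and that $|n_i^s|\le|x_i^*|/2$ throughout the window $t-L\le s<t$.

In this window $\lambda_s\le2\mu_j$, and therefore $|h_s|\ge|x_i^*|/2\ge4\lambda_s$. Lemma 6(b) gives $D_i^t\ge(|x_i^*|/(8\theta\mu_j))^{1+q}$. Now use $1+\gamma_i^t\ge\theta D_i^t$. ∎

These lemmas involve the maximum of the interference over $L$ steps. The norm $\|\cdot\|_{(L)}$ controls this maximum without losing a factor $\sqrt L$.

**Lemma 8 (maximal inequality).** For any matrix $H$ and vectors $v_1,\dots,v_L$,

$$
\sum_i\max_l\,(Hv_l)_i^2\le\|H\|_{(L)}^2\,\max_l\|v_l\|^2 .
$$

*Proof.* Let $\Pi$ be the orthogonal projector onto the span of the $v_l$. Then $|(Hv_l)_i|$ is at most $\|v_l\|$ times the norm of the $i$-th row of $H\Pi$. Square and sum over $i$. Since $\operatorname{rank}\Pi\le L$, we have $\|H\Pi\|_F\le\|H\|_{(L)}$. ∎

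## 4. Proof of Theorem 2

Fix $J$ with $\omega\le\delta\sqrt k\,\mu_J$. Let $F(T)$ be the set of $i\notin S$ that are active at some time $t\le T$ in the same epoch as $T$. We prove by induction on $T$ that

$$
|F(T)|\le k\qquad\text{for all }T<(J+1)L. \tag{8}
$$

Counting wrong coordinates across scales is in the spirit of Zhang's analysis of orthogonal matching pursuit [13].

### Step 0: a square-summable sequence

Put $\alpha_0=\|x^*\|/\mu_0$, and for $j\ge1$ put

$$
\alpha_j^2=\sum_{i:\,|x_i^*|\le16\mu_j}(x_i^*/\mu_j)^2 .
$$

By (4),

$$
\sqrt{1-\delta}\,\|x^*\|\le\|Px^*\|/\sqrt\theta\le\mu_0+\omega\le(1+\delta\sqrt k)\mu_0 .
$$

So $\alpha_0\le2\sqrt k$. Each $i\in S$ contributes to $\sum_{j\ge1}\alpha_j^2$ a geometric sum of total at most $256\cdot\frac43$. Hence

$$
\alpha_j\le16\sqrt k,\qquad\Big(\sum_{j\ge0}\alpha_j^2\Big)^{1/2}\le19\sqrt k .
$$

Also $\big(\sum_{j\le J}\omega^2/\mu_j^2\big)^{1/2}\le1.2\,\delta\sqrt k$.

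For $0\le j\le J$ define

$$
g_j=2\delta\alpha_j+\frac{4\omega}{\mu_j},\qquad y_j=\sum_{l=0}^j2^{-(j-l)}g_l,\qquad B=32\,\delta\sqrt k\,\theta^q .
$$

Young's convolution inequality gives

$$
\|y\|\le2\|g\|\le86\,\delta\sqrt k . \tag{9}
$$

### Step 1: few wrong coordinates imply small interference

Let $T\le(J+1)L$, and assume that $|F(t)|\le k$ for all $t<T$. In the next display, maxima over $t$ range over $t\in I_j$ with $t<T$, and an empty maximum is $0$. Define

$$
E_j=\max_t\frac{\|e^t\|}{\mu_j},\qquad
\nu_j(i)=\max_t\frac{|n_i^t|}{\mu_j},\qquad
Y_j=\max_{|U|\le2k}\Big(\sum_{i\in U}\nu_j(i)^2\Big)^{1/2},
$$

and set $Y_{-1}=0$.

By assumption, the vectors $e^t$ appearing in $E_j$ are supported on a common set $W_j$ of size at most $2k$. For $|U|\le2k$, apply Lemma 8 to the principal submatrix of $\Delta$ on $U\cup W_j$. Since $\xi=P\xi$, we also have $\|\xi_U\|\le\|P_{UU}\|^{1/2}\|\xi\|\le2\omega$. Therefore

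$$
Y_j\le\delta E_j+2\omega/\mu_j . \tag{10}
$$

In the other direction, Lemma 5 gives

$$
\|e^t\|\le\|x^*/(1+\gamma^t)\|+\|n^t_{W_j}\|.
$$

The second term is at most $\mu_jY_j$. If $j=0$, the first term is at most $\mu_0\alpha_0$. If $j\ge1$, we bound it by Lemma 7. The maximum in that lemma is at most $\mu_j(\nu_j(i)+2\nu_{j-1}(i))$, and $\varphi(a)\le8\theta^q$ for $a>16$. In both cases,

$$
E_j\le\alpha_j+8\sqrt k\,\theta^q+3Y_j+4Y_{j-1}. \tag{11}
$$

Substitute (11) into (10). Since $1-3\delta\ge\frac12$ and $8\delta\le\frac12$, we get $Y_j\le g_j+\frac12B+\frac12Y_{j-1}$. Iterating and using (9),

$$
Y_j\le y_j+B\le118\,\delta\sqrt k\qquad(0\le j\le J). \tag{12}
$$

### Step 2: small interference implies few wrong coordinates

Keep the assumption of Step 1, and let $T\in I_j$ with $j\le J$. We show that $|F(T)|\le k$.

We use the following counting bound: for $a>0$ and any epoch $l$,

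$$
Y_l^2/a^2<2k\quad\Longrightarrow\quad\#\{i:\nu_l(i)>a\}\le Y_l^2/a^2 . \tag{13}
$$

Indeed, by the definition of $Y_l$ this set cannot contain $2k$ elements, so it is itself an admissible $U$.

Let $l_0$ be the largest $l\in\{0,\dots,j-1\}$ with $y_l\le B$, or $l_0=-1$ if there is none. Put $t_0=(l_0+1)L\le jL$. Every $i\in F(T)$ is either active at time $t_0$, or passes from inactive to active at a step $s\to s+1$ with $t_0\le s<T$. We count the two kinds separately. Recall that $h_s=n_i^s$ for $i\notin S$.

*Coordinates active at $t_0$.* If $l_0=-1$, there are none. Otherwise, Lemma 6(c) on the window $I_{l_0}$ shows that each of them has $\nu_{l_0}(i)>\theta^q/4$. We have $Y_{l_0}\le2B$, so by (13) their number is at most

$$
16\,\theta^{-2q}(2B)^2=65536\,\delta^2k .
$$

The powers of $\theta$ cancel here, which makes the theorem uniform in $p$ and $\theta$.

*Coordinates that enter later.* By Lemma 6(a), each of them has $\nu_l(i)>1/2$ for some $l_0<l\le j$. For $l_0<l<j$ we have $B<y_l$, and so $Y_l\le2y_l$. For $l=j$ we have $Y_j^2\le2y_j^2+2B^2$. By (12), the bound (13) applies to each of these epochs. With (9), the number of such coordinates is at most

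$$
4\sum_{l_0<l\le j}Y_l^2\le16\|y\|^2+8B^2\le126528\,\delta^2k .
$$

Together, $|F(T)|\le192064\,\delta^2k<k$. This proves (8).

### Step 3: conclusion

By (8), Step 1 applies with $T=(J+1)L$. From (11) and (12),

$$
E_J\le(16+8+7\cdot118\,\delta)\sqrt k\le25.7\sqrt k .
$$

For $t\in I_J$, Lemma 5 gives $\|x^t-x^*\|\le E_J\mu_J+\omega\le26\sqrt k\,\mu_J$. ∎

## 5. Random subspaces and the proof of Theorem 1

Deriving (4) from the usual restricted isometry property would require about $kL\log(eN/k)$ measurements. The next lemma shows that $kL+k\log(eN/k)$ suffice, up to a constant.

**Lemma 9.** Let $V$ be uniformly random of codimension $M$, let $\theta=M/N$, and fix a set $U$ of size $K$. For $0<\delta\le1$,

$$
\Pr\big(\|\Delta_{UU}\|_{(L)}>\delta\big)\le2\cdot36^{3KL}\,e^{-M\delta^2/288}.
$$

*Proof.* Let $G$ be an $N\times K$ standard Gaussian matrix, and let $G_1$ consist of its first $M$ rows. Put

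$$
X=G_1^\top G_1/M-I,\qquad X'=G^\top G/N-I.
$$

The matrix $G(G^\top G)^{-1/2}$ is a uniformly random orthonormal $K$-frame. Hence $\Delta_{UU}$ has the same law as

$$
(I+X')^{-1/2}(X-X')(I+X')^{-1/2}.
$$

If $\|X\|_{(L)}$ and $\|X'\|_{(L)}$ are both at most $\delta/3$, this matrix has $\|\cdot\|_{(L)}$-norm at most $(2\delta/3)/(1-\delta/3)\le\delta$. It remains to bound those two norms.

We have $\|X\|_{(L)}=\max\langle X,Z\rangle$, taken over matrices $Z$ of rank at most $L$ with $\|Z\|_F=1$. By [14, Lemma 3.1], this set has a $\frac14$-net in Frobenius norm of size at most $36^{(2K+1)L}\le36^{3KL}$. The difference between $Z$ and its nearest net point is a sum of two matrices of rank at most $L$, each of Frobenius norm at most $\frac14$. So $\|X\|_{(L)}$ is at most twice the maximum over the net.

For fixed $Z$, the variable $M\langle X,Z\rangle$ has the law of $\sum_{a\le M}\sum_l c_l(g_{al}^2-1)$. Here the $g_{al}$ are independent standard Gaussians, and the $c_l$ are the eigenvalues of $(Z+Z^\top)/2$, so $\sum_l c_l^2\le1$. For $|s|\le\frac14$ we have $\mathbb E e^{s(g^2-1)}\le e^{2s^2}$. Chernoff's bound therefore gives

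$$
\Pr(\langle X,Z\rangle>\tau)\le e^{-M\tau^2/8}\qquad(0<\tau\le1).
$$

Take $\tau=\delta/6$ and sum over the net. The same argument applies to $X'$, with $N\ge M$ in place of $M$. ∎

*Proof of Theorem 1.* Apply Lemma 9 with $K=4k$, $\delta=1/500$ and $L=L_1(\theta)\le2\log(eN/k)$. There are at most $(eN/k)^{4k}$ sets of size $4k$, and passing to a submatrix does not increase singular values. For $C$ large, (4) therefore holds with probability at least $1-e^{-cM}$.

Since $L_p\le L_1$, it then holds for every $p$. Apply Theorem 2 with $\omega=0$, and note that $\mu_0\le\sqrt{1+\delta}\,\|x^*\|$. ∎

## 6. Proof of Theorem 3

We couple IRLS with an oracle iteration, as Tropp and Gilbert [15] did for orthogonal matching pursuit. The oracle follows (1), (3), except that it keeps $D_i^t=1$ for all $i\notin S$. All quantities in this section refer to the oracle. Lemma 5 holds with $\xi=0$, Lemma 7 holds for $i\in S$, and each $e^t$ is supported on $S$.

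**The oracle's errors depend only on $P_{SS}$.** We have $\|x^0\|^2=(x_S^*)^\top P_{SS}x_S^*$. Regarding $D_S^t$ as a diagonal matrix, the identity $u^t=Pe^t$ gives

$$
\big(I+(D_S^t-I)P_{SS}\big)e_S^t=x_S^*,\qquad x_S^t=D_S^tP_{SS}e_S^t .
$$

The matrix on the left is invertible, because a product of two positive semidefinite matrices has nonnegative eigenvalues. By induction, all $e^t$ and $\mu_j$ are functions of $P_{SS}$.

**The oracle converges.** Let $\mathcal G$ be the event $\|\Delta_{SS}\|_{(L)}\le\delta=1/500$. By Lemma 9, it fails with probability at most $1/(2N)$ when $C$ is large.

Let $E_j=\max_{t\in I_j}\|e^t\|/\mu_j$, with $E_{-1}=0$, and let $\beta_j^2=\sum_i\varphi(|x_i^*|/\mu_j)^2$. On $\mathcal G$, Lemma 8 gives

$$
\sum_{i\in S}\max_{t\in I_j}|n_i^t|^2\le\delta^2E_j^2\mu_j^2.
$$

Lemmas 5 and 7 then give, as in (11),

$$
E_j\le\beta_j+3\delta E_j+4\delta E_{j-1},\qquad\text{so}\qquad E_j\le2\beta_j+\tfrac12E_{j-1}. \tag{14}
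$$

For $j=0$ we used $\|x^*\|\le2\mu_0$, which implies $\beta_0=\|x^*\|/\mu_0$.

Next, $\varphi(a)\le16\min\{a/16,(16/a)^q\}$. So the suprema of $\varphi^2$ over the intervals $(2^l,2^{l+1}]$, $l\in\mathbb Z$, sum to $O(1/q)$. For fixed $j$, each such interval contains $|x_i^*|/\mu_j$ for at most $k_*$ values of $i$. For fixed $i$, it does so for at most one value of $j$. Thus $\sup_j\beta_j^2=O(k_*/q)$ and $\sum_j\beta_j^2=O(k/q)$. By (14), for some $\kappa=O(1/q)$,

$$
\sup_jE_j^2\le\kappa k_*,\qquad\sum_jE_j^2\le\kappa k . \tag{15}
$$

By Lemma 5, the oracle satisfies the error bound of the theorem.

**IRLS agrees with the oracle.** It suffices to show that $|x_i^t|\le\varepsilon_t$ for all $i\notin S$ and all $t$. For such $i$ we have $x_i^t=(Pe^t)_i$.

Condition on $P_{SS}$, and assume that $\mathcal G$ holds. The conditional law of $P$ is invariant under conjugation by orthogonal maps of the coordinates outside $S$. So $(Pe^t)_{S^c}$ is rotation invariant in $\mathbb R^{N-k}$. For $t\in I_j$, its squared norm is at most $\|Pe^t\|^2\le2\theta E_j^2\mu_j^2$.

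A uniform unit vector $v\in\mathbb R^d$ satisfies $\Pr(|v_1|>a)\le2e^{-da^2/2}$. Since $N-k\ge N/2$, it follows that

$$
\Pr\big(|x_i^t|>\theta\mu_j\ \big|\ P_{SS}\big)\le2e^{-M/(8E_j^2)}.
$$

Sum over $i$ and $t$, using (15) and $e^{-s}\le1/s$. The total is at most

$$
2NL\,e^{-M/(16\kappa k_*)}\sum_j\frac{16E_j^2}{M}
\le\frac{32\kappa kL}{M}\,N\,e^{-M/(16\kappa k_*)}
\le\frac1{2N}
$$

when $C$ is large. ∎

## 7. Proof of Proposition 4

**(a)** Choose an integer $K\ge6$ with $2/(K-2)\le\eta$. Let $A\in\mathbb R^{m\times1}$ consist of $K$ ones followed by zeros. It has the $(2,\eta)$-stable range space property. Let $y=(1,K-1,0,\dots,0)$. The true coefficient is $0$, with two outliers, and the least-squares coefficient is $1$.

Suppose that every coefficient $b$ computed so far satisfies $|b-1|\le1/m$. For each of them,

$$
\sigma_2(Ab-y)=|b-1|+(K-3)b\in[1,2K].
$$

So the current smoothing parameter lies in $[1/m,\,2K/m]$. The weights $w_i=1/D_i$ then satisfy $w_1=1$. For $2\le i\le K$ the residuals have magnitude at least $\frac12$, so $w_i\le(4K/m)^{2-p}$.

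The next coefficient $b^+$ is the weighted mean of $y_1,\dots,y_K$. Hence

$$
|b^+-1|\le\sum_{i=2}^Kw_i|y_i-1|\le2K(4K/m)^{2-p}.
$$

Since $p<1$, this is at most $1/m$ for large $m$. By induction, all coefficients stay within $1/m$ of $1$.

**(b)** We may assume $V\ne0$. Put $\rho=1/33$. The $k$ largest entries of any vector carry at least a fraction $k/N$ of its squared norm, so $k/N\le\rho^2$. Consequently,

$$
\|v_{U^c}\|_1\ge\|v\|_1-\sqrt{2k}\,\|v\|\ge\tfrac14\sqrt N\|v\|\qquad(v\in V,\ |U|\le2k). \tag{16}
$$

It follows that every $x\in\mathcal A$ satisfies

$$
\tfrac14\sqrt N\|x-x^*\|\le\sigma_k(x)\le\sqrt N\|x-x^*\|.
$$

In particular, the iteration can stop only at $x^*$.

Let $d=x^t-x^*\neq0$ and $d^+=x^{t+1}-x^*$. Assume inductively that the errors have not increased up to time $t$. Then

$$
\frac{\|d\|}{4\sqrt N}\le\varepsilon_t\le\frac{\|d\|}{\sqrt N}.
$$

The weights $w_i=1/D_i^{t+1}$ satisfy $w_i\le1$ and $w_i|x_i^t|\le\varepsilon_t$. So $w_i|x_i^*|\le\varepsilon_t+|d_i|$. Optimality of $x^{t+1}$ gives

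$$
\sum_iw_i(d_i^+)^2=-\sum_{i\in S}w_ix_i^*d_i^+
\le(\sqrt k\,\varepsilon_t+\|d_S\|)\,\|d_S^+\|
\le2\rho^2\|d\|\,\|d^+\| .
$$

On the other hand, $\sum_{i\notin S}1/w_i\le N+\|d\|^2/\varepsilon_t^2\le17N$. By Cauchy–Schwarz and (16),

$$
\sum_iw_i(d_i^+)^2\ge\frac{\|d^+_{S^c}\|_1^2}{17N}\ge\frac{\|d^+\|^2}{272}.
$$

Hence $\|d^+\|\le544\rho^2\|d\|\le\frac12\|d\|$. ∎

## 8. Scope

The constants are not optimized, and the results do not locate the exact phase transition. Theorems 1–3 concern the weights (1) with schedule (3). They make no claim about rule (5) when $M\ll N$. For $p=1$, the improved iteration count uses (4), which is stronger than the null space property assumed in [1, 9].
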